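# Determinants of Laplacians in arbitrary line bundles over polyhedral surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the zeta-regularized determinant of the Laplacian in a line bundle over a compact polyhedral surface. The genus, the cone angles and the unitary holonomy, including the holonomy around the vertices, are arbitrary, and no constant is left undetermined. The formula also holds for spherical and hyperbolic polyhedra. It gives the determinants of all flat bundles with finite monodromy, and closed evaluations of the determinant for smooth hyperbolic surfaces of every genus $g\ge2$.

## 1. Previous results and what is new

Kokotov [Ko1] expressed the determinant of the scalar Friedrichs Laplacian on a Euclidean polyhedral surface through theta functions and prime forms, up to an unknown factor depending on the angles. The best later results known to me are the following.

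* **Trivial bundle.** Kalvin found the dependence on the angles and allowed curved metrics [Ka1]. He fixed the remaining constant in every genus in [Ka4], and treated polygonal boundaries in [Ka5].
* **Other bundles.** Explicit formulas exist for two special families. One is $K_X^2$ with the metric of a quadratic differential with simple zeros [Ko2]. The other consists of spinor bundles over translation surfaces [KK1]. Variational formulas for line bundles over higher genus polyhedra are proposed as future work in [KK2].
* **Smooth metrics.** The bosonization formulas [BN, ABMNV, F2] apply, and their constants are known; see [W].
* **Hyperbolic surfaces.** Kalvin evaluated the determinants of the Bolza surface and the Klein quartic by reduction to scalar determinants on quotients of genus 0 and 1 [Ka3]. As noted in [Ka4], such reductions may leave twisted determinants unevaluated.

The theorem below extends the formula of [Ko1], in its completed form [Ka1, Ka4], from the trivial bundle to line bundles with conical Hermitian metrics. Its scalar case and its smooth case are known in other forms. What is new is the general formula, its explicit vertex factor depending on both angle and holonomy, and the consequences for twisted Laplacians in Corollaries 1–4.

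The main new step is to remove a singularity of the bundle by two conformal surgeries separated by Serre duality. Neither surgery changes the Dirichlet-to-Neumann operator at zero energy, so both can be computed exactly.

## 2. Results

### The operators

Let $X$ be a compact Riemann surface of genus $g\ge0$. A *conical datum* consists of a conformal metric $m$, a holomorphic line bundle $L$ on $X$, and a Hermitian metric $h$ on $L$. Both metrics are smooth outside a finite set $S$ of vertices. Near each vertex we require, in some centred coordinate $z$ and holomorphic frame $e$,
$$
m=\frac{|z|^{2\gamma-2}|dz|^2}{\bigl(1+K|z|^{2\gamma}/(4\gamma^2)\bigr)^2},\qquad h(e,e)=|z|^{2a},\qquad \gamma>0,\quad -\gamma<a<1. \tag{1}
$$
The cone angle is $2\pi\gamma$, and $K\in\mathbb R$ is the curvature near the vertex. We call $a$ the *weight* and
$$q=a+\tfrac12(\gamma-1)$$
the *charge*. The datum is *Euclidean near $S$* if $K=0$ at every vertex.

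The range of $a$ is exactly the range in which local holomorphic sections of both $L$ and $L^\vee=K_X\otimes L^{-1}$ are square integrable.

Let $\Delta_L$ be the self-adjoint operator in $L^2(m,h)$ defined by the closure of the form
$$Q(u)=4\int_X|\partial_{\bar z}u|_h^2\,dx\,dy$$
on smooth sections that are holomorphic near $S$. Put $\det'\Delta_L=e^{-\zeta'(0)}$, with zero modes omitted.

Every unitary character $\chi$ of $\pi_1(X\setminus S)$ defines a datum with flat $h$ and weights in $[0,1)$. In this case $\Delta_L$ is the Friedrichs extension $\Delta_\chi$ of the twisted Laplacian. Indeed, logarithmic cutoffs show that sections supported off $S$ form a core, and on these $Q(u)=\int|\nabla u|^2$.

The trivial character gives the scalar operator $\Delta_0$ of [Ko1]. The powers $K_X^{j}$ over a Euclidean polyhedron are flat unitary bundles off $S$, so their Friedrichs Laplacians are included too.

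### The ingredients

Set $(\gamma,a)=(1,0)$ at points outside $S$. A coordinate $z_p$ and a frame at $p$ are *normalized* if
$$m\sim|z_p|^{2\gamma-2}|dz_p|^2,\qquad h(e,e)\sim|z_p|^{2a}\qquad\text{at }p.$$
Values of sections and differentials are always taken in normalized coordinates and frames. Their absolute values are then well defined.

Fix a marking of $X$, with normalized differentials $v_1,\dots,v_g$, period matrix $\mathbb B$ and prime form $E$. Put
$$[w]=\exp\bigl(-\pi\,\mathrm{Im}\,w^{T}(\mathrm{Im}\,\mathbb B)^{-1}\mathrm{Im}\,w\bigr),$$
$$F(p,p')=\Bigl[\int_p^{p'}v\Bigr]\,|E(p,p')|,\qquad \|\theta\|(M)=[w_M]\,|\theta(w_M)|.$$
Here $\deg M=g-1$, and $w_M$ represents $M$ minus the Riemann class. Thus $\|\theta\|(M)=0$ exactly when $H^0(M)\neq0$. For $g=0$ take $E=(z-z')/\sqrt{dz\,dz'}$ and $\|\theta\|=1$. Empty determinants equal 1.

Let $(\alpha_i)_{i\le h^0}$ and $(\omega_i)_{i\le h^1}$ be $L^2$-orthonormal bases of $H^0(L)$ and $H^0(L^\vee)$. Our convention is $\|f\,dz\otimes e^{-1}\|^2=\int|f|^2h(e,e)^{-1}dx\,dy$. Choose distinct points $x_1,\dots,x_{h^0},y_1,\dots,y_{h^1}$, which may be vertices, such that
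$$\det\alpha_i(x_j)\ne0,\qquad\det\omega_i(y_j)\ne0.$$
By Riemann–Roch, $M=L(-\sum x_i+\sum y_j)$ has degree $g-1$ and no sections.

Locally write $m=e^{2\varphi}|dz|^2$ and $h(e,e)=e^{2\psi}$. Put $U=\psi+\varphi/2$ and $\nabla^2=\partial_x^2+\partial_y^2$. Define, with distributional derivatives,
$$\sigma=\frac1{2\pi}\nabla^2U\,dx\,dy,\qquad \rho=\sigma+\sum\delta_{x_i}-\sum\delta_{y_j}.$$
The measure $\sigma$ has an atom of mass $q$ at each vertex, and total mass $g-1-\deg L$. Hence $\rho$ has total mass zero.

Use any smooth reference metric to regard $F$ as a function. Put $G=\log F$ off the diagonal, and
$$G(p,p)=\lim_{p'\to p}\bigl(G(p,p')-\log|z_p(p')|\bigr),\qquad \mathcal E(\rho)=\iint G\,d\rho\,d\rho .$$
A change of reference metric adds $f(p)+f(p')$ to $G$, and so does not change $\mathcal E(\rho)$.

Finally, let $\zeta_R$ be the Riemann zeta function and $\zeta_2(s;\gamma,x)=\sum_{j,k\ge0}(j\gamma+k+x)^{-s}$ the Barnes zeta function. For $|q|<(1+\gamma)/2$ define
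$$\log\Upsilon(q,\gamma)=2\zeta_R'(-1)-\zeta_2'\bigl(0;\gamma,\tfrac{1+\gamma}2+q\bigr)-\zeta_2'\bigl(0;\gamma,\tfrac{1+\gamma}2-q\bigr),$$
$$\ell(q,\gamma)=\log\Upsilon(q,\gamma)+\tfrac12\log\Upsilon\bigl(\tfrac{\gamma-1}2,\gamma\bigr)+\frac{q^2}{\gamma}\log2+\frac{\gamma-1}8 .$$
The function $\ell$ is even in $q$, and $\ell(0,1)=0$.

### The formula

Put
$$Z=\frac{\det'\Delta_0}{\mathrm{Area}(X,m)\,\det\mathrm{Im}\,\mathbb B}.$$

**Theorem.** *For every conical datum,*
$$
\boxed{\;Z^{1/2}\,{\det}'\Delta_L=\frac{\bigl(2\sqrt\pi\,e^{6\zeta_R'(-1)-1/4}\bigr)^{g-1}}{(2\pi)^{h^0+h^1}}\;
\frac{\|\theta\|^2(M)\;e^{\mathcal E(\rho)}}{|\det\alpha_i(x_j)|^2\,|\det\omega_i(y_j)|^2}\;\prod_{P\in S}e^{\ell(q_P,\gamma_P)}.\;} \tag{2}
$$

For the trivial bundle, (2) is a formula for $Z^{3/2}$. Substituting it back leaves no spectral quantity in the expression for $\det'\Delta_L$.

**Corollary 1 (Euclidean polyhedra).** *Suppose $m$ and $h$ are flat off $S$. Then $\rho=\sum\rho_p\delta_p$ is a finite sum, and in (2)*
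$$e^{\mathcal E(\rho)}=\prod_{\{p,p'\},\ p\ne p'}F(p,p')^{2\rho_p\rho_{p'}}. \tag{3}$$
*In particular, let $b_k=\gamma_k-1$, and let $\rho_0$ have masses $b_k/2$ at the vertices, $1$ at $x$, and $-1$ at $y_1,\dots,y_g$. Then*
$$
Z=\frac{e^{4(g-1)\zeta_R'(-1)}}{2^{4/3}\pi^{1+g/3}}\left(\frac{\|\theta\|^2(\sum y_j-x)\,e^{\mathcal E(\rho_0)}}{|\det v_i(y_j)|^2}\right)^{2/3}\prod_k2^{b_k^2/(6\gamma_k)}\,\Upsilon(\tfrac{b_k}2,\gamma_k). \tag{4}
$$
*If $L$ is a spinor bundle with its induced metric and $H^0(L)=0$, then*
$$
\det\Delta_L=\bigl(2\sqrt\pi e^{6\zeta_R'(-1)}\bigr)^{g-1}Z^{-1/2}\,\|\theta\|^2(L)\prod_k\Upsilon(0,\gamma_k)\,\Upsilon(\tfrac{b_k}2,\gamma_k)^{1/2}. \tag{5}
$$

Formula (4) is the scalar case, and needs no auxiliary Abelian differential. A formula of type (5) was obtained for translation surfaces in [KK1].

**Corollary 2 (higher rank).** *Let $m$ be as in (1), and let $\mathcal V$ be a flat unitary bundle of any rank on $X\setminus S$ with finite monodromy. Its Friedrichs determinant is a finite product of rational powers of determinants given by (2) on branched covers of $X$.*

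**Corollary 3 (the sphere).** *Let $X=\mathbb P^1$, with vertices $z_k\in\mathbb C$ and*
$$\varphi=b_k\log|z-z_k|+\varphi_k+o(1)\quad\text{as }z\to z_k.$$
*Let $\chi\neq1$ have weights $a_k\in[0,1)$, and put $n=\sum a_k-1$. Then*
$$
\begin{aligned}
\det\Delta_\chi={}&4\pi Z\,\det\Bigl(\frac1\pi\int_{\mathbb C}\frac{z^i\bar z^j\,dx\,dy}{\prod_k|z-z_k|^{2a_k}}\Bigr)_{0\le i,j<n}\ \prod_{k<l}|z_k-z_l|^{2a_ka_l}\\
&\times\prod_k\Bigl(\frac{e^{\varphi_k}}2\Bigr)^{a_k(1-a_k)/\gamma_k}\frac{\Upsilon(a_k+b_k/2,\gamma_k)}{\Upsilon(b_k/2,\gamma_k)} .
\end{aligned}\tag{6}
$$

For the last corollary, consider the sphere of curvature $-1$ with three cone angles $2\pi\gamma_k$. Its area is $A=2\pi(1-\sum\gamma_k)$. Its scalar determinant $\mathcal D$ is known in closed form [Ka2, Corollary 1.3], after rescaling from unit area. For $\{k,i,j\}=\{1,2,3\}$ put
$$
\mu_k=\frac{\Gamma(1-\gamma_k)}{\Gamma(\gamma_k)}\prod_{\pm,\pm}\left(\frac{\Gamma\bigl(\frac{1+\gamma_k\pm\gamma_i\pm\gamma_j}2\bigr)}{\Gamma\bigl(\frac{1-\gamma_k\pm\gamma_i\pm\gamma_j}2\bigr)}\right)^{1/2},\qquad
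W_k(a)=\mu_k^{a(1-a)/\gamma_k}\frac{\Upsilon(a+b_k/2,\gamma_k)}{\Upsilon(b_k/2,\gamma_k)} .
$$

**Corollary 4 (hyperbolic surfaces of every genus).** *Let $Y$ have genus at least 2 and be an abelian Galois cover of $\mathbb P^1$, branched over three points with orders $1/\gamma_k$. For each character $\chi\ne1$ of the deck group, let $a_k(\chi)$ be the weights of $\chi$ or of $\bar\chi$, chosen to have sum 1. For the smooth metric of curvature $-1$,*
$${\det}'\Delta_Y=\mathcal D\prod_{\chi\ne1}\Bigl(\frac{4\pi\mathcal D}{A}\prod_{k=1}^3W_k(a_k(\chi))\Bigr).$$
*This covers $y^2=x^{2g+1}+1$ for every $g\ge2$. For the Fermat curve $x^N+y^N=1$ with $N\ge4$, all $\gamma_k=1/N$ and*
$${\det}'\Delta_Y=\frac{N-3}{2N}\Bigl(\frac{2N\mathcal D}{N-3}\Bigr)^{N^2}\prod_{j=1}^{N-1}W_1(j/N)^{6(N-j)} .$$

### Results used from the smooth theory

Let $\mathrm{Gr}$ and $\mathrm{Gr}^\vee$ be the Gram determinants of fixed bases of $H^0(L)$ and $H^0(L^\vee)$.

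**(A) Anomaly formula** [BGS, F2]. For variations of smooth $m$ and $h$,
$$\delta\log\frac{\det'\Delta_L}{\mathrm{Gr}\,\mathrm{Gr}^\vee}=\frac1\pi\int\delta U\,\nabla^2U\,dx\,dy-\frac1{12\pi}\int\delta\varphi\,\nabla^2\varphi\,dx\,dy .$$
In particular, $\delta\log Z=\frac1{6\pi}\int\delta\varphi\,\nabla^2\varphi\,dx\,dy$.

**(B) Spin-½ bosonization** [BN, ABMNV, F2]. There is $c_g>0$, depending only on $g$, such that
$$Z^{1/2}\det\Delta_L=c_g\|\theta\|^2(L)$$
for smooth data with $\sigma=0$ and $H^0(L)=0$. For $g=0$ this follows from (A), and for $g=1$ from [RS]. We do not use the value of $c_g$.

## 3. Analysis at a vertex

In Sections 3 and 4 all data are Euclidean near $S$. Then $L^\vee$, with its induced metric, is again a conical datum. Its weights are $1-\gamma-a$ and its charges are $-q$. Write $V$ for the form domain of $\Delta_L$.

**Lemma 1.**

1. *On the model disc $D=\{|z|<\varepsilon\}$, the Dirichlet operator $\Delta_D$ has eigenvalues $(\gamma\varepsilon^{-\gamma}j_{\nu,k})^2$. Here $j_{\nu,k}$ are the positive zeros of $J_\nu$, and $\nu$ runs over the two sequences $(n+a)/\gamma$ and $(n+1-a)/\gamma$, $n\ge0$.*
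2. *$\ker\Delta_L=H^0(L)$, and $\Delta_L$ and $\Delta_{L^\vee}$ have the same nonzero spectrum.*
3. *The spectrum is discrete, with counting function $O(\lambda)$. Also $\operatorname{Tr}e^{-t\Delta_L}=\mathrm{Area}/(4\pi t)+\mathrm{const}+O(t)$.*

*Proof.* Put $r=|z|^\gamma/\gamma$. On the Fourier mode $u=f(r)z^ne$, the squared norm and the form are, up to a common constant,
$$\int|f|^2r^{2\nu+1}dr,\qquad\int|f'|^2r^{2\nu+1}dr,\qquad \nu=(n+a)/\gamma .$$
Let $\mathcal W_\nu$ be the space on which both are finite. Functions vanishing near 0 are dense in $\mathcal W_\nu$ if $\nu\ge0$, by logarithmic cutoffs, and if $\nu\le-1$, by Hardy's inequality. For $-1<\nu<0$ their closure is the hyperplane $f(0)=0$.

In our core, $f$ is constant near 0 when $n\ge0$, and zero near 0 when $n<0$. So the only condition imposed at the vertex is
$$f(0)=0\quad\text{for the modes with }n<0\text{ and }\nu>-1. \tag{7}$$
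The eigenfunctions are therefore $r^{-\nu}J_\nu(\sqrt\lambda r)$ for $n\ge0$ and $r^{-\nu}J_{-\nu}(\sqrt\lambda r)$ for $n<0$. This proves part 1. It also excludes negative Laurent modes from the kernel, so $\ker\Delta_L=H^0(L)$.

Let $T$ and $T^\vee$ be the closures of $2\partial_{\bar z}$ on the cores for $L$ and $L^\vee$. By Stokes' theorem, $-T^\vee$ is contained in the transpose of $T$ for the natural bilinear pairing.

For the reverse inclusion, localize at a vertex and expand in Fourier modes. We only need to check (7) for a mode $f(r)z^n\,dz\otimes e^{-1}$ with $n<0$ in the domain of the transpose. Pair it with a cutoff of $z^{-1-n}e$, which lies in the core for $L$. The boundary term is a nonzero multiple of $f(0)$, so $f(0)=0$. Hence $\Delta_{L^\vee}$ is antiunitarily equivalent to $TT^*$, while $\Delta_L=T^*T$. This proves part 2.

A real Lipschitz function $\eta$ preserves $V$, as one sees by approximating it by functions constant near $S$. Moreover
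$$Q(\eta u)=\operatorname{Re}Q(u,\eta^2u)+\|u\,d\eta\|^2. \tag{8}$$
A partition of unity, (8), part 1 and min–max give the counting bound.

Identity (8) also gives finite propagation speed, by the Davies–Gaffney argument. We obtain the usual *locality principle*: localized heat traces of two operators differ by $O(t^\infty)$ if the data agree within distance $ct^{2/5}$ of the region considered. To see this, write $e^{-t\Delta}$ as a Gaussian integral of $\cos(s\sqrt\Delta)$. By the counting bound, the smoothly cut off part with $|s|\ge ct^{2/5}/2$ is $O(t^\infty)$ in trace norm.

On the infinite cone, (7) is dilation invariant. The diagonal of the heat kernel therefore has the form $t^{-1}k(r^2/t)$. By locality, $k-1/(4\pi)$ decays rapidly at infinity. Each vertex thus adds only a constant to the smooth heat expansion. ∎

**Lemma 2.** *Put $\zeta_0(a,\gamma)=\dfrac\gamma{12}+\dfrac{a^2-a+1/6}{2\gamma}$. On the model disc,*
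$$\log\det\Delta_D=d(a,\gamma)-2\gamma\,\zeta_0(a,\gamma)\log\varepsilon,$$
*where*
$$d(a,\gamma)=\log\Upsilon(q,\gamma)-2\zeta_R'(-1)+\log\frac{\Gamma(1-a)}{\sqrt{2\pi}}+2\zeta_0(a,\gamma)\log2-\frac{5\gamma}{12}.$$

For $a=0$ this is Spreafico's formula [S]. We use the method of [BKD].

*Proof.* Let $\nu$ run over $(n+x)/\gamma$, $n\ge0$, at first with $x>0$. Put
$$\mathcal Z(s)=\sum_{\nu,k}j_{\nu,k}^{-2s},\qquad H(s)=\sum_\nu\nu^{-s},\qquad B(s)=\gamma^s\zeta_2(s;\gamma,x+\gamma).$$
Then $H(0)=\frac12-x$ and $H(1+s)=\gamma/s+H_0+O(s)$. We claim that
$$\mathcal Z(0)=\tfrac12B(0),\qquad \mathcal Z'(0)=B'(0)-\bigl(B(0)+\tfrac14-\tfrac x2\bigr)\log2+\tfrac{5\gamma}{24}. \tag{9}$$

For $\frac12<\operatorname{Re}s<1$, the product formula for $I_\nu$ gives
$$\sum_kj_{\nu,k}^{-2s}=\frac{\sin\pi s}\pi\int_0^\infty(\nu z)^{-2s}\,\partial_z\log\bigl(z^{-\nu}I_\nu(\nu z)\bigr)dz .$$
With $p=(1+z^2)^{-1/2}$, define $r_\nu$ by
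$$\log I_\nu(\nu z)=\nu\Bigl(\frac1p+\log\frac{pz}{1+p}\Bigr)+\frac12\log\frac p{2\pi\nu}+\frac{3p-5p^3}{24\nu}+r_\nu(z).$$
By the Debye and Hankel expansions [O], $r_\nu$ is even, holomorphic and $O(\nu^{-2})$ on $|z|\le\frac12$. It is $O(\min(\nu^{-2},\nu/|z|))$ on $|\arg z|\le\pi/4$.

Consequently the contributions of the $r_\nu$ continue to $\operatorname{Re}s>-\frac1{12}$, where the poles produced at $z=0$ are cancelled by $\sin\pi s$. Their sum $\mathcal R(s)$ converges locally uniformly there. It satisfies $\mathcal R(0)=0$ and $\mathcal R'(0)=-\sum r_\nu(0)$. Integrating the explicit terms gives
$$\mathcal Z(s)=\frac{\Gamma(s-\frac12)}{4\sqrt\pi\,\Gamma(s+1)}H(2s-1)-\frac14H(2s)+\frac{(1+5s)\Gamma(s+\frac12)}{12\sqrt\pi\,\Gamma(s)}H(2s+1)+\mathcal R(s). \tag{10}$$

By Binet's formula for $\log\Gamma(\nu+1)$, the number $\mathcal R'(0)$ is the value at $s=0$ of
$$\int_0^\infty\Bigl(\frac1{e^t-1}-\frac1t+\frac12-\frac t{12}\Bigr)\sum_\nu e^{-\nu t}\,t^{s-1}dt=\Gamma(s)\Bigl[B(s)+\frac{H(s-1)}{1-s}+\frac{H(s)}2-\frac{sH(s+1)}{12}\Bigr].$$
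The bracket must vanish at $s=0$. Therefore
$$B(0)+H(-1)+\tfrac12H(0)=\tfrac\gamma{12},$$
$$\mathcal R'(0)=B'(0)+H'(-1)+H(-1)+\tfrac12H'(0)-\tfrac1{12}H_0 .$$
The first three terms of (10) have total derivative at 0 equal to
$$(\log2-1)H(-1)-H'(-1)-\tfrac12H'(0)+\tfrac{\gamma}{24}(5-2\log2)+\tfrac1{12}H_0 .$$
These identities give (9).

A single order $\nu>-1$ contributes $-(2\nu+1)/4$ to $\mathcal Z(0)$ and $\log\bigl(2^\nu\Gamma(\nu+1)/\sqrt{2\pi}\bigr)$ to $\mathcal Z'(0)$. This follows from the product formula and $I_\nu(z)\sim e^z/\sqrt{2\pi z}$. When $x+1$ is replaced by $x$, the right sides of (9) change by exactly these amounts, with $\nu=x/\gamma$. So (9) holds for all $x>-\gamma$.

Now add the cases $x=a$ and $x=1-a$, and rescale to radius $\varepsilon^\gamma/\gamma$. The lemma follows from
$$\zeta_2(0;\gamma,x)=\frac{(x-\frac{1+\gamma}2)^2}{2\gamma}-\frac{1+\gamma^2}{24\gamma},\qquad \zeta_2'(0;\gamma,x)-\zeta_2'(0;\gamma,x+\gamma)=\log\frac{\Gamma(x)}{\sqrt{2\pi}} .\qquad∎$$

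## 4. Two exact surgeries

Let $D=\{|z|<\varepsilon\}$ be a model disc about a point $P$. Tildes refer to a second datum.

**Lemma 3.**

(a) *Keep $L$ and $h$. Replace $m$ by a metric $\tilde m$ that is rotation invariant on $D$ and equals $m$ outside a smaller disc. The angle at $P$ may change. Then*
$$\frac{\det'\tilde\Delta}{\det'\Delta}=\frac{\widetilde{\mathrm{Gr}}}{\mathrm{Gr}}\cdot\frac{\det\tilde\Delta_D}{\det\Delta_D}.$$

(b) *Suppose that $-\gamma<a<0$ at $P$ and that $\beta=\sum_i|\alpha_i(P)|^2>0$. Keep $m$ and $h$, and take $\tilde L=L(-P)$, which has weight $a+1$. Then*
$$\frac{\det'\tilde\Delta}{\det'\Delta}=4\pi|a|\,\varepsilon^{2a}\beta\;\frac{\det\tilde\Delta_D}{\det\Delta_D}.$$

*Proof.* We first prove a relative form of the gluing formula of [BFK].

Let $\Gamma=\partial D$, $\mathcal H=H^{1/2}(\Gamma)$ and $Q_\lambda=Q+\lambda\|\cdot\|^2$. The operator $\Delta^\Gamma$ with Dirichlet condition on $\Gamma$ is positive, since a holomorphic section vanishing on $\Gamma$ is zero.

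For $\lambda\ge0$, let $\mathcal P_\lambda f$ minimize $Q_\lambda$ among elements of $V$ with trace $f$. Define a bounded self-adjoint operator $R_\lambda$ on $\mathcal H$ by $\langle R_\lambda f,f\rangle=Q_\lambda(\mathcal P_\lambda f)$. It is invertible for $\lambda>0$, by ellipticity near $\Gamma$ and the trace theorem.

Green's formula and $H^2$ regularity for $\Delta^\Gamma$ on both sides of $\Gamma$ show that $\mathcal P_\lambda:H^{-1/2}(\Gamma)\to L^2$ is bounded. Hence $\mathcal P_\lambda:\mathcal H\to L^2$ is Hilbert–Schmidt. The range of $\mathcal P_\lambda$ is $Q_\lambda$-orthogonal to the sections with zero trace, which gives
$$\partial_\lambda R_\lambda=\mathcal P_\lambda^*\mathcal P_\lambda,\qquad(\Delta+\lambda)^{-1}-(\Delta^\Gamma+\lambda)^{-1}=\mathcal P_\lambda R_\lambda^{-1}\mathcal P_\lambda^*. \tag{11}$$

The form $\tilde R_\lambda-R_\lambda$ is diagonal in the Fourier basis. Its entries are $\tilde N_\lambda(n)-N_\lambda(n)$, where $N_\lambda(n)$ is the minimum of $Q_\lambda$ on $D$ with boundary value $(z/\varepsilon)^ne$.

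Let $u$ be this minimizer and let $\lambda\ge1$. Then $\|u\|^2\le C(1+|n|)$. For a radial $\eta$ compactly supported in the open collar on which the two data agree, (8) gives
$$c(n^2+\lambda)\|\eta u\|^2\le Q_\lambda(\eta u)=\|u\,d\eta\|^2 .$$
By iteration, the norm of $u$ on compact subsets of the collar is $O((n^2+\lambda)^{-\infty})$.

Now take $\eta$ supported in the collar and equal to 1 near $\Gamma$. Then $\eta u$ is a competitor for $\tilde N_\lambda(n)$, and (8) gives $\tilde N_\lambda(n)\le N_\lambda(n)+\|u\,d\eta\|^2$. Exchanging the two data, we get
$$\tilde N_\lambda(n)-N_\lambda(n)=O\bigl((n^2+\lambda)^{-\infty}\bigr).$$
Together with (11), this shows that $\tilde R_\lambda-R_\lambda$ is trace class for all $\lambda\ge0$. Since $R_\lambda\ge R_1$ for $\lambda\ge1$, the Fredholm determinant $\det_F(R_\lambda^{-1}\tilde R_\lambda)$ tends to 1 as $\lambda\to\infty$.

We claim that
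$$\frac{\det(\tilde\Delta+\lambda)\,\det(\Delta_D+\lambda)}{\det(\Delta+\lambda)\,\det(\tilde\Delta_D+\lambda)}={\det}_F(R_\lambda^{-1}\tilde R_\lambda),\qquad\lambda>0. \tag{12}$$
By (11), the logarithms of the two sides have the same second derivative. By locality, the alternating sum of the four heat traces is $O(t^\infty)$, so the left side also tends to 1 as $\lambda\to\infty$. This proves (12).

It remains to let $\lambda\to0$. The operator $R_0$ is a compact perturbation of $R_1$, so it is Fredholm. Its kernel consists of the traces of elements of $H^0(L)$. Also
$$R_\lambda=R_0+\lambda\mathcal P_0^*\mathcal P_0+O(\lambda^2)$$
in trace norm, and the form $\mathcal P_0^*\mathcal P_0$ restricts on the kernel to the $L^2$ product of $H^0(L)$.

(a) The form $Q$ does not involve $m$. Positivity of $\Delta_D$ and $\tilde\Delta_D$, applied to a cutoff of $u$, bounds either $L^2$ norm near $P$ by $Q(u)$ and the norm on the common collar. So the two form norms are equivalent on the core. Hence $\tilde V=V$ and $\tilde R_0=R_0$. Taking the Schur complement with respect to $\ker R_0$, we see that the right side of (12) tends to $\widetilde{\mathrm{Gr}}/\mathrm{Gr}$.

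(b) By (7), $\tilde V$ differs from $V$ only by the condition $f(0)=0$ in the mode $n=0$. Let $\xi\in\mathcal H$ represent the mean value on $\Gamma$ in the frame $e$. The right side of (12) equals
$$1+\bigl(\tilde N_\lambda(0)-N_\lambda(0)\bigr)\langle R_\lambda^{-1}\xi,\xi\rangle .$$
By the mean value property, $\lambda\langle R_\lambda^{-1}\xi,\xi\rangle\to\sum|\alpha_i(P)|^2=\beta$. Furthermore $N_0(0)=0$, and
$$\tilde N_0(0)=2\pi\Bigl(\int_0^\varepsilon t^{-2a-1}dt\Bigr)^{-1}=4\pi|a|\varepsilon^{2a}.$$
Since $h^0(\tilde L)=h^0(L)-1$, multiplying (12) by $\lambda$ gives the result. ∎

## 5. Proof of the theorem

Define
$$I=\log\frac{(2\pi)^{h^0+h^1}Z^{1/2}\det'\Delta_L\;|\det\alpha_i(x_j)|^2\,|\det\omega_i(y_j)|^2}{\|\theta\|^2(M)}-\mathcal E(\rho)-\sum_{P}\ell(q_P,\gamma_P).$$
We show that $I=\log c_g$, and then compute $c_g$.

Two facts are used repeatedly.

First, $\frac1{2\pi}\nabla_p^2G(p,p')$ equals $\delta_{p'}$ plus a smooth measure independent of $p'$. So the $G$-potential of $\frac1{2\pi}\nabla^2f$ is $f$ plus a constant. At a point where $f=c\log|z_p|+f_p+o(1)$, the value of $f$ is to be read as $f_p$.

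Second, for data Euclidean near $S$, the number $I$ is invariant under the duality $(L,x,y)\mapsto(L^\vee,y,x)$. This follows from Lemma 1, the change $\rho\mapsto-\rho$, and the evenness of $\theta$ and $\ell$.

### Step 1. Smooth variations

For smooth data, (A) gives
$$\delta\log\frac{Z^{1/2}\det'\Delta_L}{\mathrm{Gr}\,\mathrm{Gr}^\vee}=2\int\delta U\,d\sigma.$$
For fixed bases, the logarithm of the product of the two squared evaluation determinants varies by
$$\sum(2\delta U-\delta\varphi)(x_i)+\sum(-2\delta U-\delta\varphi)(y_j).$$
Since $\delta G(p,p)=-\delta\varphi(p)$, we also have
$$\delta\mathcal E=2\int\delta U\,d\rho-\sum\delta\varphi(x_i)-\sum\delta\varphi(y_j).$$
Hence $\delta I=0$.

### Step 2. Changing an angle at fixed weight

Take a model disc $D$ about $P$ that contains no other vertex and no other point $x_i$ or $y_j$. Let $\tilde\gamma>\max(0,-a)$. Put $s=\log|z|$ and $s_0=\log\varepsilon$.

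Choose a smooth $f(s)$ that vanishes near $s_0$ and equals $\frac12(\tilde\gamma-\gamma)s$ near $-\infty$. Set $\tilde m=e^{4f}m$. Near $P$ this is $|z|^{2\tilde\gamma-2}|dz|^2$, so $z$ and $e$ remain normalized.

The function $U$ changes by $f$, whose regularized value at $P$ is 0. The measure $\rho$ has no mass in $D\setminus\{P\}$. Therefore
$$\tilde{\mathcal E}-\mathcal E=\int ff''\,ds. \tag{13}$$

On $D$, the metric $\tilde m$ is $e^{2v}$ times the model metric with parameter $\tilde\gamma$, where $v=2f+(\gamma-\tilde\gamma)s$ vanishes near $P$. On the support of $v$ the bundle is flat, so the local heat coefficients are the scalar ones. The usual Polyakov–Alvarez variation [A] thus applies. It shows that $\log\det\tilde\Delta_D$ exceeds the model value by
$$-\frac16\int_{-\infty}^{s_0}v'^2ds-\frac{\tilde\gamma}3v(s_0)-\frac12v'(s_0)=\frac23\int ff''ds+\frac{\tilde\gamma^2-\gamma^2}6s_0+\frac{\tilde\gamma-\gamma}2 .$$
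By Lemma 2, the terms containing $s_0$ cancel in the ratio of the two disc determinants:
$$\log\frac{\det\tilde\Delta_D}{\det\Delta_D}=d(a,\tilde\gamma)-d(a,\gamma)+\frac{\tilde\gamma-\gamma}2+\frac23\int ff''ds .$$

Apply Lemma 3(a) to $L$ and, with exponent $\frac12$, to the trivial bundle. The $L^2$ product on $H^0(L^\vee)$ does not depend on $m$. The two integrals add up to $\int ff''ds$ and cancel (13). So $\tilde I-I$ is the increment, from $\gamma$ to $\tilde\gamma$, of
$$d(a,\gamma)+\tfrac12d(0,\gamma)+\tfrac34\gamma-\ell\bigl(a+\tfrac{\gamma-1}2,\gamma\bigr).$$
This expression does not depend on $\gamma$, because $-\frac5{12}-\frac5{24}+\frac34=\frac18$ and
$$2\zeta_0(a,\gamma)+\zeta_0(0,\gamma)=q^2/\gamma+\tfrac12-a .$$
Hence $\tilde I=I$.

Any vertex can now be removed without changing $I$:
$$(\gamma,a)\xrightarrow{\text{surgery}}(1-a,a)\xrightarrow{\text{duality}}(1-a,0)\xrightarrow{\text{surgery}}(1,0)\xrightarrow{\text{duality}}(1,0).$$
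After the two dualities the holomorphic bundle is again $L$, and the other vertices are unchanged. With Step 1, we conclude that for data Euclidean near $S$, the number $I$ depends only on $(X,L,x,y)$.

### Step 3. Changing the bundle

This step is a conical version of the insertion theorem of [ABMNV].

Suppose $h^0>0$. By Step 2 we may choose the metrics so that $P=x_1$ is a vertex with $-\gamma<a<0$. Choose the orthonormal basis so that $\alpha_i(P)=0$ for $i\ge2$.

Pass to $\tilde L=L(-P)$ and delete $x_1$. Then $\rho$, $M$ and $Z$ are unchanged. By Riemann–Roch, so is the Hilbert space $H^0(L^\vee)$. The quantity $|\det\alpha_i(x_j)|^2$ is divided by $\beta=|\alpha_1(P)|^2$.

Lemma 2 gives
$$\log\frac{\det\tilde\Delta_D}{\det\Delta_D}=\ell(q+1,\gamma)-\ell(q,\gamma)-\log\bigl(2|a|\varepsilon^{2a}\bigr).$$
By Lemma 3(b),
$$\frac{\det'\tilde\Delta}{\det'\Delta}=2\pi\beta\,e^{\ell(q+1,\gamma)-\ell(q,\gamma)}.$$
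Since $h^0$ drops by one, $\tilde I=I$.

Remove all the $x_i$ in this way, and then all the $y_j$ by duality. We reach the bundle $M$. Choosing smooth metrics with $\sigma=0$ and applying (B), we get $I=\log c_g$.

### Step 4. Curved vertices

For a general datum write $m=e^{2f}m_0$, with $m_0$ Euclidean near $S$. We take $f$ supported in small discs about $S$ and equal to $-\log(1+Kr^2/4)$ near each vertex, where $r=|z|^\gamma/\gamma$. Let $m_\tau=e^{2\tau f}m_0$ for $0\le\tau\le1$, and let $K_\tau$ be its curvature.

The form domain does not depend on $\tau$, and the norms are uniformly equivalent. Perturbation theory gives
$$\partial_\tau\zeta_\tau(s)=2s\operatorname{Tr}(f\Delta_\tau^{-s}),\qquad\operatorname{Re}s>1,$$
with the kernel omitted. We claim that, uniformly in $\tau$,
$$\operatorname{Tr}(fe^{-t\Delta_\tau})=\int f\Bigl(\frac1{4\pi t}+\frac{K_\tau}{12\pi}\Bigr)dA_\tau+O(t^{3/5}). \tag{14}$$

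Near a vertex, on balls of radius $cr$, the bundle is trivial and the metric is isometric to the smooth metric $(1+K|w|^2/4)^{-2\tau}|dw|^2$. By locality, the smooth expansion holds on $\{r\ge t^{2/5}\}$ with error $O(t)$.

Up to $O(t^\infty)$, the heat trace over $\{r<t^{2/5}\}$ is bounded by that of the Dirichlet disc of twice the radius. This is $O(t^{-1/5})$, by Lemma 1 and min–max. In this region $f=O(t^{4/5})$, and (14) follows.

Thus $\zeta_\tau$ is regular at 0, and
$$\partial_\tau\log\frac{\det'\Delta_L}{\mathrm{Gr}}=\partial_\tau\log Z=-\frac1{6\pi}\int fK_\tau\,dA_\tau .$$
The function $f$ vanishes at all atoms of $\rho$. So the normalized coordinates there are unchanged, and
$$\partial_\tau\mathcal E=\int f\,d\rho=-\frac1{4\pi}\int fK_\tau\,dA_\tau.$$
Hence $\partial_\tau I=0$, and $I=\log c_g$ for every conical datum.

### Step 5. The constant

We apply this identity on a hyperelliptic curve and on its quotient. The charges $\pm\frac14$ below go back to Zamolodchikov [Z].

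Let $Y$ be the curve $y^2=f_+(z)f_-(z)$. Here $f_\pm$ are monic of degree $g+1$, and all $2g+2$ roots $e_i$ are distinct. Let $\mathsf V_\pm$ and $\mathsf V$ be the absolute Vandermonde products of the roots of $f_\pm$ and of $f_+f_-$. Let $\mathcal A$ be the matrix of $a$-periods of $z^{j}dz/y$, $0\le j<g$.

Give $\mathbb P^1$ a smooth rotation-invariant metric that is flat near $\infty$ and equals $|dz|^2$ on a disc about 0 containing all the $e_i$. Pull it back to $Y$. Take all auxiliary points in this disc. Below, $C_1,C_2,C_3$ denote positive absolute constants.

*Functions.* Let $\sigma_0$ be the measure $\sigma$ of the trivial bundle on $\mathbb P^1$. Its logarithmic potential is constant on the disc. With $\mathcal E_0=\mathcal E(\sigma_0+\delta_x)$, we have
$$Z_{\mathbb P^1}^{3/2}=c_0(2\pi)^{-1}e^{\mathcal E_0}.$$

Odd functions on $Y$ are sections of a datum $\mathcal N$ on $\mathbb P^1$ with weight $\frac12$ at each $e_i$. For this datum $h^0=0$. The forms $z^jdz/y$ are a basis of $H^0(\mathcal N^\vee)$, with Gram determinant $2^{-g}|\det\mathcal A|^2\det\mathrm{Im}\,\mathbb B$. Its energy is given by
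$$e^{\mathcal E}=e^{\mathcal E_0}\,\mathsf V^{1/2}\,\frac{\prod_{j<k}|y_j-y_k|^2}{\prod_{i,j}|y_j-e_i|}.$$
The last fraction is the squared evaluation determinant of that basis.

We have $\det'\Delta_Y=\det'\Delta_{\mathbb P^1}\det\Delta_{\mathcal N}$, and the area doubles. Hence
$$Z_Y=Z_{\mathbb P^1}^2\,(2\pi)^{1-g}\,C_1^{g+1}\,\mathsf V^{1/2}\,|\det\mathcal A|^2. \tag{15}$$

*Spinors.* Let $\Sigma$ be the pullback of $\mathcal O(-1)$ to $Y$, with simple poles allowed over the roots of $f_+$. It is a spinor bundle without sections. Give it the metric $h_0|f_+/f_-|^{1/2}$, where $h_0$ is the spin metric on $\mathcal O(-1)$. Then $\sigma=0$, and every ramification point has $(\gamma,a)=(2,-\frac12)$.

Sections of $\Sigma$ split as $u_++u_-\,y/f_+$, and this splitting respects the cores. So $\Delta_\Sigma$ is the direct sum of the two operators in $\mathcal O(-1)$ with metrics $h_0|f_+/f_-|^{\pm1/2}$. Each has charges $\pm\frac14$ and $e^{\mathcal E}=(\mathsf V_+\mathsf V_-)^{1/4}\mathsf V^{-1/8}$. Therefore
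$$\det\Delta_\Sigma=c_0^2\,Z_{\mathbb P^1}^{-1}\,C_2^{g+1}\,(\mathsf V_+\mathsf V_-)^{1/2}\,\mathsf V^{-1/4}. \tag{16}$$

On $Y$ itself, our identity reads
$$Z_Y^{1/2}\det\Delta_\Sigma=c_g\,C_3^{g+1}\|\theta\|^2(\Sigma).$$
Thomae's formula [F1] states that
$$\|\theta\|^2(\Sigma)=(2\pi)^{-g}|\det\mathcal A|\,(\mathsf V_+\mathsf V_-)^{1/2}.$$
Comparison with (15) and (16) gives $c_g=c_0^2\,C^{g+1}$ for an absolute constant $C$. The argument is valid for $g=0$ as well, so $C=1/c_0$. Thus $c_g=c_0^{1-g}$.

Finally take the round unit sphere, for which $\det'\Delta_0=e^{1/2-4\zeta_R'(-1)}$ [OPS]. Here $\rho=\delta_x-dA/(4\pi)$, and $F$ is the chordal distance, whose logarithm has mean $\log2-\frac12$. So $\mathcal E=\frac12-\log2$. The identity $Z^{3/2}=c_0(2\pi)^{-1}e^{\mathcal E}$ gives
$$c_0^{-1}=2\sqrt\pi\,e^{6\zeta_R'(-1)-1/4}.$$
This proves (2). ∎

## 6. Proofs of the corollaries

**Corollary 1.** Flatness makes $\sigma$ atomic. Choose a reference metric equal to $|dz_p|^2$ at each atom $p$. The diagonal terms of $\mathcal E$ then vanish, which gives (3).

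For the trivial bundle, $|\alpha_1|^2=1/\mathrm{Area}$ and the Gram matrix of the $v_i$ is $\mathrm{Im}\,\mathbb B$. For a spinor bundle, $a=(1-\gamma)/2$ and $\rho=0$. Substituting in (2) and using $\sum b_k=2g-2$ gives (4) and (5). ∎

**Corollary 2.** By Artin's induction theorem, the character of the monodromy representation is $\sum r_j\operatorname{Ind}_{H_j}\chi_j$. Here $r_j\in\mathbb Q$, the $H_j$ are cyclic subgroups, and the $\chi_j$ are one-dimensional.

The Friedrichs Laplacian of $\operatorname{Ind}_{H_j}\chi_j$ is unitarily equivalent to $\Delta_{\chi_j}$ on the branched cover $X_j$ associated with $H_j$. The pulled-back metric on $X_j$ again satisfies (1). Clearing denominators and comparing spectra gives
$${\det}'\Delta_{\mathcal V}=\prod_j({\det}'\Delta_{X_j,\chi_j})^{r_j}.\qquad∎$$

**Corollary 3.** Trivialize by $dz$. Then $G(p,p')=\log|p-p'|$ and $G(p,p)=-\varphi_p/\gamma_p$, where $\varphi_p=\varphi(p)$ at regular points.

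The potential of $\sigma_0=\frac1{4\pi}\nabla^2\varphi\,dx\,dy$ at $p$ is $\varphi_p/(2\gamma_p)$ plus a constant. So for $\eta=\sum\eta_p\delta_p$ of total mass 1,
$$\mathcal E(\sigma_0+\eta)=\mathrm{const}+\sum_{p\ne p'}\eta_p\eta_{p'}\log|p-p'|+\sum_p\eta_p(1-\eta_p)\frac{\varphi_p}{\gamma_p}.$$
The trivial bundle has $\eta=\delta_x$.

The bundle of $\chi$ has degree $-n-1$, metric $\prod|z-z_k|^{2a_k}$, and $\eta=\sum a_k\delta_{z_k}-\sum_{j\le n}\delta_{y_j}$. The forms $z^jdz$, $0\le j<n$, are a basis of $H^0(L^\vee)$. Their squared evaluation determinant cancels all factors of $e^{\mathcal E}$ that contain the $y_j$.

Divide the two instances of (2), and use $(q^2-b^2/4)/\gamma=a-a(1-a)/\gamma$. This gives (6). ∎

**Corollary 4.** The Laplacian on $Y$ is the direct sum of the operators $\Delta_\chi$ on the quotient. Complex conjugation shows that $\Delta_\chi$ and $\Delta_{\bar\chi}$ are isospectral. So we may assume $\sum a_k=1$, and then (6) contains no integral.

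We use the classical connection formula for the Schwarz triangle map (see [KRS]). With vertices at $0,1,\infty$, the developing map to the unit disc can be normalized as $(\mu_1/\gamma_1)z^{\gamma_1}(1+O(z))$ at 0. After a Möbius transformation this gives
$$\tfrac12e^{\varphi_k}=\mu_k\left(\frac{|z_i-z_j|}{|z_k-z_i|\,|z_k-z_j|}\right)^{\gamma_k}.$$
Since $\sum a_k=1$, all powers of the $|z_i-z_j|$ cancel in (6). We are left with $\det\Delta_\chi=(4\pi\mathcal D/A)\prod_kW_k(a_k)$.

For the Fermat curve, the characters are the triples in $\{0,\dots,N-1\}^3$ with sum divisible by $N$. Fix a position and a value $j\ge1$. It occurs in $N-j+1$ triples of sum $N$, and in $N-j-1$ conjugates of triples of sum $2N$. The three positions together give the exponent $6(N-j)$. ∎

**Consistency checks.** None of the following is used in the proofs.

* Step 5 gives $c_1=1$, in agreement with the Ray–Singer formula for flat tori [RS].
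* For a flat sphere with four angles $\pi$, formula (4) gives $Z=2^{-2/3}\pi^{-1}\prod_{i<j}|z_i-z_j|^{1/6}$, as in [Ka4].
* For three weights of sum 2, the equality $\det\Delta_\chi=\det\Delta_{\bar\chi}$ in (6) reduces to the known complex beta integral
$$\frac1\pi\int_{\mathbb C}|z|^{-2a_1}|1-z|^{-2a_2}dx\,dy=\prod_{k=1}^3\frac{\Gamma(1-a_k)}{\Gamma(a_k)} .$$

## References

[A] O. Alvarez, Theory of strings with boundaries, *Nucl. Phys. B* 216 (1983).

[ABMNV] L. Alvarez-Gaumé, J.-B. Bost, G. Moore, P. Nelson, C. Vafa, Bosonization on higher genus Riemann surfaces, *Comm. Math. Phys.* 112 (1987), 503–552.

[BFK] D. Burghelea, L. Friedlander, T. Kappeler, Meyer–Vietoris type formula for determinants of elliptic differential operators, *J. Funct. Anal.* 107 (1992), 34–65.

[BGS] J.-M. Bismut, H. Gillet, C. Soulé, Analytic torsion and holomorphic determinant bundles I–III, *Comm. Math. Phys.* 115 (1988).

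[BKD] M. Bordag, K. Kirsten, S. Dowker, Heat-kernels and functional determinants on the generalized cone, *Comm. Math. Phys.* 182 (1996).

[BN] J.-B. Bost, P. Nelson, Spin-1/2 bosonization on compact surfaces, *Phys. Rev. Lett.* 57 (1986), 795.

[F1] J. Fay, *Theta Functions on Riemann Surfaces*, Lecture Notes in Math. 352, 1973.

[F2] J. Fay, *Kernel Functions, Analytic Torsion, and Moduli Spaces*, Mem. Amer. Math. Soc. 464, 1992.

[Ka1] V. Kalvin, Polyakov–Alvarez type comparison formulas for determinants of Laplacians on Riemann surfaces with conical singularities, *J. Funct. Anal.* 280 (2021); arXiv:1910.00104.

[Ka2] V. Kalvin, Determinants of Laplacians for constant curvature metrics with three conical singularities on the 2-sphere, *Calc. Var. PDE* 62 (2023).

[Ka3] V. Kalvin, Spectral determinants of the Bolza surface and the Klein quartic, arXiv:2608.01611.

[Ka4] V. Kalvin, Spectral determinants of flat metrics on the bielliptic genus-two locus, arXiv:2608.15752.

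[Ka5] V. Kalvin, Determinants of Dirichlet and Neumann Laplacians on constant curvature surfaces with geodesic polygonal boundary, arXiv:2610.35383.

[KK1] A. Kokotov, D. Korikov, Laplacians in spinor bundles over translation surfaces: self-adjoint extensions and regularized determinants, arXiv:2402.12529.

[KK2] A. Kokotov, D. Korikov, On an infinitesimal Polyakov formula for genus zero polyhedra, arXiv:2504.17652.

[Ko1] A. Kokotov, Compact polyhedral surfaces of an arbitrary genus and determinants of Laplacians, arXiv:0906.0717.

[Ko2] A. Kokotov, Flat conical Laplacian in the square of the canonical bundle and its regularized determinants, arXiv:2001.06710.

[KRS] D. Kraus, O. Roth, T. Sugawa, Metrics with conical singularities on the sphere and sharp extensions of the theorems of Landau and Schottky, *Math. Z.* 267 (2011).

[O] F. W. J. Olver, *Asymptotics and Special Functions*, Academic Press, 1974.

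[OPS] B. Osgood, R. Phillips, P. Sarnak, Extremals of determinants of Laplacians, *J. Funct. Anal.* 80 (1988).

[RS] D. Ray, I. Singer, Analytic torsion for complex manifolds, *Ann. of Math.* 98 (1973).

[S] M. Spreafico, Zeta function and regularized determinant on a disc and on a cone, *J. Geom. Phys.* 54 (2005).

[W] R. Wentworth, Gluing formulas for determinants of Dolbeault Laplacians on Riemann surfaces, *Comm. Anal. Geom.* 20 (2012); arXiv:1008.2914.

[Z] Al. B. Zamolodchikov, Conformal scalar field on the hyperelliptic curve and critical Ashkin–Teller multipoint correlation functions, *Nucl. Phys. B* 285 (1987).
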